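\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\last}{\mathrm{last}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inf}{Inf}

\title{Finding Independent Sets in an Exactly Colorable Expander Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much of a one-sided spectral expander can be colored in polynomial time when the graph is promised to have a proper $q$-coloring. For $q \leq 5$, the known hardness thresholds concern graphs that become colorable only after some vertices are deleted. We prove them for exactly colorable graphs.

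For every $\epsilon > 0$, it is NP-hard to find an independent set of size $\epsilon n$ in a $4$-colorable regular graph with normalized second eigenvalue $\lambda_2 \leq \epsilon$. This lowers the six colors of Bafna, Hsieh, and Kothari to the optimal four. It is also NP-hard to color $(1/2 + \epsilon)n$ vertices of a $3$-colorable regular graph with $\lambda_2 \leq \epsilon$, as predicted by Buhai, Hua, Steurer, and V\'ari-Kakas, and their whole dichotomy extends to exact colorings. Conversely, we find a linear-size independent set in any $5$-colorable regular graph with $\lambda_2 \leq c/\sqrt{\log n}$.
\end{abstract}

\maketitle

\section{Introduction}
Finding a large independent set in a $q$-colorable graph is a basic problem in approximation algorithms. Such a graph on $n$ vertices has an independent set of size $n/q$. However, a recent theorem of OpenAI \cite{openai2026} shows that it is NP-hard to find one of size $\epsilon n$, even when $q = 3$. It is therefore natural to ask which structural assumptions make the problem easy.

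Bafna, Hsieh, and Kothari \cite{bafna2025} showed that one-sided spectral expansion is such an assumption when $q = 3$. They find a linear-size independent set in any $3$-colorable regular graph with $\lambda_2 \leq 10^{-4}$. They also gave hardness reductions for $6$-colorable expanders, and for \emph{almost} $4$-colorable expanders, which become $4$-colorable after a small fraction of the vertices is deleted. This leaves open the cases of $4$-colorable and $5$-colorable expanders. Hsieh \cite{hsieh2025} and Buhai, Hua, Steurer, and V\'ari-Kakas \cite{buhai2025} then showed how to color nearly half of the vertices of a $3$-colorable expander. The latter authors proved that one half is optimal for almost $3$-colorable expanders under the Unique Games Conjecture, and predicted that their hardness results persist for exactly $3$-colorable graphs. The recent proof of the Unique Games Conjecture \cite{openaiUG} does not settle either question, since these reductions still require deleting vertices.

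In this paper, we settle both. Our approach resembles an idea of Zhu \cite{zhu2024}, who constructs many distant proper colorings of a bipartite expander. Zhu gives the two sides disjoint palettes, lets a sparse set of vertices borrow a color from the other side, and steers the neighbors of these vertices away from the borrowed color. A borrowed color is what we need to fit a hard, nearly bipartite graph on a side that has only two colors of its own. The difficulty is that the neighbors now lie in a hard graph too, so they cannot be recolored one at a time. We resolve this with a local rule in which the location of the borrowed color adapts to the neighbors.

\subsection{Setup}
Fix an integer $q \geq 3$. All colorings in this paper are proper and color every vertex. The input graphs are simple, unweighted, and regular of positive degree, and $n$ denotes their number of vertices. We call a search problem NP-hard if a polynomial-time algorithm for it implies $\mathrm{P} = \mathrm{NP}$.

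Our constructions pass through weighted graphs. A \emph{weighted graph} $K$ is a symmetric probability distribution $w$ on ordered pairs of distinct vertices, with positive marginals $w(u)$. Its edges are the pairs of positive weight. Its random walk matrix $A_K(u, v) = w(u, v)/w(u)$ is self-adjoint for the inner product $\langle f, g \rangle = \sum_u w(u) f(u) g(u)$, and we write $\lambda_1(K) \geq \lambda_2(K) \geq \cdots$ for its eigenvalues. A regular graph is a weighted graph with the uniform distribution on ordered edges. The \emph{profile} of a coloring is the distribution of the pair of colors on a random edge.

Following \cite{buhai2025}, we classify colorings by their transition probabilities. A \emph{model} is a reversible stochastic $q \times q$ matrix $M$ with zero diagonal and second eigenvalue at most $0$. A coloring $X$ is \emph{$\epsilon$-close to $M$} if a random edge $(u, v)$ satisfies
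\[
    \bigl| \Pr[X(v) = b \mid X(u) = a] - M_{ab} \bigr| \leq \epsilon \quad \text{for all } a, b \in [q].
\]
Let $\pi$ be the stationary distribution of $M$, and let $P(a)$ be the set of colors whose row in $M$ equals that of $a$. We define
\[
    \alpha(M) = \sum_{a \in [q]} \min\{\pi_a,\ \pi(P(a)) - \pi_a\}.
\]
Thus $\alpha(M) > 0$ exactly when $M$ has repeated rows.

\begin{remark}\label{rmk_join}
The simplest way to force expansion is to join two sparse hard graphs by a complete bipartite graph. This makes $\lambda_2$ polynomially small. However, the two sides must then use disjoint sets of colors, and neither side is bipartite, so the method cannot go below six colors.
\end{remark}

\subsection{Main Results}
Table~\ref{tab_regimes} summarizes the picture for independent sets. None of our proofs uses the Unique Games Conjecture.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
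 & $\lambda_2 \leq c/\sqrt{\log n}$ & $\lambda_2 \leq$ a small constant & $\lambda_2 \leq 0.93$ \\ \hline
$q = 3$ & easy \cite{bafna2025} & easy \cite{bafna2025} & hard (Theorem~\ref{thm_gap}) \\
$q = 4, 5$ & easy (Theorem~\ref{thm_easy}) & hard (Theorem~\ref{thm_four}) & hard (Theorem~\ref{thm_four}) \\
$q \geq 6$ & hard (Remark~\ref{rmk_join}) & hard \cite{bafna2025, openai2026} & hard \cite{bafna2025, openai2026}
\end{tabular}
\medskip
\caption{Finding a linear-size independent set in a $q$-colorable regular graph.}
\label{tab_regimes}
\end{table}

First, we show that the algorithm of \cite{bafna2025} for three colors has no analogue for four.

\begin{theorem}\label{thm_four}
For every $\epsilon > 0$, it is NP-hard to find an independent set of size $\epsilon n$ in a $4$-colorable regular graph with $\lambda_2 \leq \epsilon$.
\end{theorem}

Next, we prove both hardness results of \cite{buhai2025} for three colors in the exact setting.

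\begin{theorem}\label{thm_three}
For every $\epsilon > 0$ and every positive integer $k$, the following problems are NP-hard.
\begin{enumerate}
    \item Given a $3$-colorable regular graph with $\lambda_2 \leq \epsilon$, find $k$ independent sets that cover $(1/2 + \epsilon)n$ vertices.
    \item Given a regular graph with $\lambda_3 \leq \epsilon$ that has a $3$-coloring with all classes of size at least $(1/3 - \epsilon)n$, find $k$ independent sets that cover $(2/3 + \epsilon)n$ vertices.
\end{enumerate}
\end{theorem}

The constant $1/2$ is optimal by \cite{buhai2025, hsieh2025}. The almost colorable version of part (2) is stated in \cite{buhai2025} with $0.9$ in place of $2/3 + \epsilon$. More generally, we determine the threshold for every model.

\begin{theorem}\label{thm_model}
Let $M$ be a model with $\alpha(M) > 0$, let $\epsilon > 0$, and let $k$ be a positive integer. Given a regular graph with $\lambda_2 \leq \epsilon$ that has a coloring $\epsilon$-close to $M$, it is NP-hard to find $k$ independent sets that cover $(1 - \alpha(M) + \epsilon)n$ vertices.
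\end{theorem}

This matches the algorithm of \cite{buhai2025}, which covers a $1 - \alpha(M) - o(1)$ fraction of the vertices by $q$ independent sets as $\epsilon \to 0$.

Zhu \cite{zhu2024} showed that a graph with a constant spectral gap can have exponentially many distant $3$-colorings. Our construction gives a computational counterpart: a spectral gap alone does not make three colors easy.

\begin{theorem}\label{thm_gap}
For every $\epsilon > 0$, it is NP-hard to find an independent set of size $\epsilon n$ in a $3$-colorable regular graph with $\lambda_2 \leq 0.93$.
\end{theorem}

Finally, we show that the eigenvalue bound in Theorem~\ref{thm_four} cannot be allowed to vanish quickly with $n$. In this respect, four and five colors behave differently from six.

\begin{theorem}\label{thm_easy}
There are a constant $c > 0$ and a randomized polynomial-time algorithm that finds an independent set of size at least $n/400$ in any $5$-colorable regular graph with $\lambda_2 \leq c/\sqrt{\log n}$.
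\end{theorem}

\subsection{Outline}
Section~\ref{sec_prelim} collects the tools we use. Section~\ref{sec_hard} contains the local rule and the expander construction, and proves Theorems~\ref{thm_four}--\ref{thm_gap}. Section~\ref{sec_easy} proves Theorem~\ref{thm_easy}. Section~\ref{sec_cycle} verifies the variant of the theorem of \cite{openai2026} from which our reductions start. Section~\ref{sec_future} lists some open questions.

\section{Preliminaries}\label{sec_prelim}
We view the cycle $C_\ell$ as the graph on $\Z_\ell$ with edges $\{i, i + 1\}$. Our reductions start from the following graphs.

\begin{proposition}\label{prop_cycle}
For every odd $\ell \geq 3$ and every $\delta > 0$, there is a polynomial-time map from 3CNF formulas to regular graphs $H$ such that the following hold.
\begin{enumerate}
    \item If the formula is satisfiable, then there is a homomorphism $\phi: H \to C_\ell$ that takes every value equally often.
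    \item If it is unsatisfiable, then every independent set of $H$ has size at most $\delta |V(H)|$.
\end{enumerate}
\end{proposition}

The case $\ell = 3$ is essentially the main theorem of \cite{openai2026}, and the same reduction gives the general case after one distance threshold is changed. We claim no novelty for this proposition. Since the theorem in \cite{openai2026} is stated only for three colors, we give a full proof in Section~\ref{sec_cycle}.

We also need two-sided expanders of constant size, and an algorithm for nearly bipartite graphs.

\begin{lemma}[\cite{lps1988}]\label{lem_expander}
For every $\kappa > 0$, there is some $d$ for which there are arbitrarily large $d$-regular graphs with all eigenvalues other than $\lambda_1$ in $[-\kappa, \kappa]$.
\end{lemma}

\begin{lemma}[\cite{acmm2005}]\label{lem_oct}
There is a randomized polynomial-time algorithm that, given a graph on at most $n$ vertices that can be made bipartite by deleting $k$ vertices, makes it bipartite by deleting $O(k \sqrt{\log n})$ vertices.
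\end{lemma}

Lemma~\ref{lem_oct} is the $O(\sqrt{\log n})$-approximation for Min 2CNF Deletion, applied to the clauses $x_v \vee y_v$ for each vertex and $\neg x_u \vee \neg x_v$, $\neg y_u \vee \neg y_v$ for each edge. One deletes a vertex of each violated clause.

The next lemma turns a weighted graph into a simple regular graph.

\begin{lemma}\label{lem_regular}
Let $\Gamma$ be a weighted graph whose weights are proportional to an integer matrix $\Omega$. Let $d_x$ be the row sums of $\Omega$, let $Z$ be the square of their least common multiple, and let $\kappa > 0$. In time polynomial in $|V(\Gamma)|$, $Z$, and $1/\kappa$, we can construct a simple regular graph $G$ and a homomorphism $G \to \Gamma$, whose fibers we call clouds, such that the following hold.
\begin{enumerate}
    \item A uniformly random edge of $G$ maps to a random edge of $\Gamma$.
    \item The spectrum of $G$ consists of that of $\Gamma$ and further eigenvalues in $[-\kappa, \kappa]$.
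    \item If $I$ is independent in $G$, then the vertices of $\Gamma$ in whose cloud $I$ has density greater than $\kappa$ form an independent set.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the least prime $p \geq \max\{Z, \kappa^{-2}\}$. For $s \in \F_p$, let $P_s$ be the symmetric $0/1$ matrix on $\F_p^2$ that joins $(a, b)$ and $(a', b')$ when $b + b' - aa' = s$. Its row sums are $p$. Two distinct points have one common neighbor if their first coordinates differ, and none otherwise. Hence $P_s^2 \preceq p\,\mathrm{Id} + J$, where $J$ is the all-ones matrix, and $P_s$ has norm at most $\sqrt{p}$ on vectors with sum zero.

Choose sets $S_{xy} = S_{yx} \subset \F_p$ of size $Z \Omega_{xy}/(d_x d_y)$. The cloud of $x$ is $[d_x] \times \F_p^2$. Join a vertex of this cloud to a vertex of the cloud of $y$ when their $\F_p^2$-coordinates are joined in $P_s$ for some $s \in S_{xy}$. Each vertex of the cloud of $x$ has $Zp\,\Omega_{xy}/d_x$ neighbors in the cloud of $y$. Thus $G$ is $Zp$-regular, (1) holds, and $A_G$ acts as $A_\Gamma$ on functions that are constant on clouds.

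Suppose that $f$ has sum zero on each cloud, and let $f_x$ be the function on $\F_p^2$ obtained by averaging $f$ over $[d_x]$. With unnormalized Euclidean norms,
\[
    Zp\,|f^{T} A_G f| \leq \sum_{x, y} d_x d_y |S_{xy}| \sqrt{p}\, \|f_x\| \|f_y\| \leq Z \sqrt{p} \sum_x d_x \|f_x\|^2 \leq Z \sqrt{p}\, \|f\|^2.
\]
This proves (2). Finally, any two subsets of $\F_p^2$ of density greater than $\kappa \geq p^{-1/2}$ are joined in every $P_s$, by the expander mixing lemma. This proves (3).
\end{proof}

The remaining three tools are used only in Section~\ref{sec_cycle}. A \emph{Label Cover instance} is a bipartite multigraph with parts $U, V$, together with a map $\Pi_e: \Sigma_U \to \Sigma_V$ for each edge $e$. Its \emph{value} is the maximum, over labelings of $U$ by $\Sigma_U$ and of $V$ by $\Sigma_V$, of the fraction of edges $e = uv$ for which $\Pi_e$ sends the label of $u$ to the label of $v$.

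\begin{lemma}[\cite{almss1998, raz1998}]\label{lem_label_cover}
For every $\sigma > 0$, there are finite sets $\Sigma_U, \Sigma_V$ and a polynomial-time map from 3CNF formulas to Label Cover instances such that satisfiable formulas give value $1$ and unsatisfiable formulas give value at most $\sigma$.
\end{lemma}

Write $\D_N = \{0, 1/N, \ldots, (N - 1)/N\}$. We use a discrete form of Austin's junta theorem.

\begin{lemma}[\cite{austin2016}]\label{lem_junta}
For all $L, \epsilon > 0$, there is a positive integer $J(L, \epsilon)$ with the following property. If $N \geq 4L/\epsilon$ and $F: \D_N^k \to \R$ is $L$-Lipschitz for the sup norm, then there is a set $S$ of at most $J(L, \epsilon)$ coordinates such that $\E|F - \E_S F| \leq \epsilon$. Here $\E_S F$ is the conditional expectation of $F$ given the coordinates in $S$.
\end{lemma}
\begin{proof}
Theorem~1.1 of \cite{austin2016} gives this statement for $[0, 1]^k$. Apply it with error $\epsilon/4$ to an $L$-Lipschitz extension of $F$. Rounding the input down to $\D_N^k$ changes the extension by at most $L/N \leq \epsilon/4$, so the total error is at most $3\epsilon/4$.
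\end{proof}

For $B = \{b_1 < \cdots < b_s\}$ and $P \subset [s]$, write $B_P = \{b_i \mid i \in P\}$. Random sets as in the next lemma were constructed explicitly by Gravin, Sun, and Tang \cite{gravin2023}. We only need existence, which follows from minimax and Ramsey's theorem, a combination also used in \cite{openai2026}.

\begin{lemma}\label{lem_spread}
For all $s \geq 1$ and $\eta > 0$, there are an integer $r$ and a random $s$-subset $B$ of $[r]$, with rational probabilities, such that $B_P$ and $B_{P'}$ are within $\eta$ in total variation whenever $|P| = |P'|$.
\end{lemma}
\begin{proof}
Consider the game in which one player chooses $B$, and the other chooses $P, P'$ of equal size and a $0/1$ function $\psi$ on $|P|$-subsets of $[r]$. The second player receives $\psi(B_P) - \psi(B_{P'})$. For a mixed strategy of the second player, the payoff is a convex combination of at most $4^s$ terms $\psi_{P, P'}(B_P) - \psi_{P, P'}(B_{P'})$, where each $\psi_{P, P'}$ takes values in $[0, 1]$. Round these functions down to multiples of $\eta$. If $r$ is large in terms of $s$ and $\eta$, then Ramsey's theorem gives a set $B$ on whose subsets each rounded function is constant. Thus the value of the game is at most $\eta$. An optimal rational mixed strategy of the first player is the required distribution.
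\end{proof}

\section{The hard regime}\label{sec_hard}
We first construct a local rule that colors a fixed graph from an arbitrary input in $\Z_\ell$ at each vertex. We then replace the inputs by vertices of a hard graph that maps to $C_\ell$. The locality of the rule is what makes the resulting graph expand.

\subsection{A local rule for borrowing a color}
Suppose that each vertex $u$ of a graph has a list $\Lambda(u) \subset [q]$ of size one or two. We call $u$ \emph{active} if $|\Lambda(u)| = 2$. The lists are \emph{admissible} if
\begin{itemize}
    \item adjacent vertices have disjoint lists, and
    \item each active $u$ has a color $a_u \in \Lambda(u)$ such that no vertex in the component of $u$ has the list $\{a_u\}$.
\end{itemize}

\begin{lemma}\label{lem_rule}
Let $K$ be a finite graph with admissible lists, and let $\eta > 0$. There are an odd $\ell \geq 3$ and maps $\chi_u: \Z_\ell^{V(K)} \to [q]$ for $u \in V(K)$ such that the following hold.
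\begin{enumerate}
    \item The map $\chi_u$ depends only on the coordinates within distance $7$ of $u$.
    \item For every $z$, the map $\chi(z): u \mapsto \chi_u(z)$ is a proper coloring of $K$.
    \item If $u$ is active, then adding $1$ to $z_u$ always changes $\chi_u(z)$.
    \item For uniformly random $z$, the coloring $\chi(z)$ is within $\eta$ in total variation of independent uniform choices from the lists.
\end{enumerate}
\end{lemma}

Let us explain the idea. By (3), $\chi_u$ is a coloring of the odd cycle as a function of $z_u$. So $u$ must borrow a color at some point of the cycle, which we call its cut. We let the middle digits of $z_u$ flip the colors of nearby vertices. As $z_u$ moves, these vertices run through all patterns, and we place the cut where the pattern is harmless. This looks circular, since the color of a nearby vertex depends on its own cut. We break the circularity with the high digits, using the folklore strategy for the two-player hat guessing game in which exactly one player guesses correctly (see \cite{butler2008}).

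\begin{proof}
Take a large integer $\Delta$, regard $V(K)$ as a subset of $\{0, \ldots, \Delta - 1\}$, and let $\ell = 2^{2\Delta + 1} + 1$. Identify $\Z_\ell$ with $\{0, \ldots, \ell - 1\}$, and write each of its elements as
\[
    y = 2^{\Delta + 1}\, \hi(y) + 2\, \md(y) + \last(y), \qquad 0 \leq \md(y) < 2^\Delta, \quad \last(y) \in \{0, 1\}.
\]
Let $\hi_v(y)$ and $\md_v(y)$ denote the $v$-th binary digits of $\hi(y)$ and $\md(y)$. Brackets $[\cdot]$ around a statement denote its indicator. We identify the two colors in the list of each active vertex with the two residues modulo $2$. Two distinct active vertices are \emph{close} if their distance is at most $3$.

\emph{Guesses.} For active $u$, let $g_u \in \{0, \ldots, 2^\Delta - 1\}$ be the integer whose $v$-th digit is
\[
    \hi_u(z_v) + [u < v] \pmod 2
\]
if $v$ is close to $u$, and is $0$ otherwise. This does not depend on $z_u$. We call $u$ \emph{critical} if $\hi(z_u) = g_u$. Two close vertices $u, v$ are never both critical. Otherwise, we would have
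\[
    \hi_v(z_u) \equiv \hi_u(z_v) + [u < v] \quad \text{and} \quad \hi_u(z_v) \equiv \hi_v(z_u) + [v < u] \pmod 2,
\]
and the sum of these congruences is $0 \equiv 1$.

\emph{Predictions.} For active $v$, define
\[
    f_v = \sum_{u \text{ close to } v} \md_v(z_u), \qquad p_v = z_v + [\hi(z_v) > g_v] + f_v \pmod 2.
\]
If $u$ is close to $v$, then $p_v$ depends on $z_u$ only through $\hi_v(z_u)$ and $\md_v(z_u)$. Furthermore, changing the digit $\md_v(z_u)$ changes $p_v$.

\emph{Cuts.} For active $u$, fix a color $c_u \notin \Lambda(u)$. For each $v$ close to $u$, fix a \emph{request} $r_{uv} \in \Lambda(v)$ such that $r_{uv} \neq c_u$ if $v$ is adjacent to $u$, and $r_{uv} \neq a_u$ otherwise. Given all coordinates of $z$ other than $z_u$, let the \emph{cut} $s_u$ be the element of $\Z_\ell$ such that
\begin{itemize}
    \item $\hi(s_u) = g_u$, $\last(s_u) = 0$, and $\md_v(s_u) = 0$ for every index $v$ that is not close to $u$;
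    \item setting $z_u = s_u$ gives $p_v = r_{uv}$ for every $v$ close to $u$.
\end{itemize}
By the previous paragraph, each of the latter conditions determines one digit $\md_v(s_u)$. Hence $s_u$ exists and is unique. It depends only on coordinates within distance $6$ of $u$, and not on $z_u$. We call $u$ \emph{exceptional} if $z_u = s_u$. Exceptional vertices are critical, so any two of them are at distance at least $4$.

\emph{The coloring.} An exceptional vertex $u$ receives the color $c_u$. Any other active vertex $u$ receives the color of its list given by
\begin{equation}\label{eq_color}
    z_u + [z_u > s_u] + f_u \pmod 2.
\end{equation}
An inactive vertex with list $\{c\}$ receives $c$, unless it has an exceptional neighbor $u$ with $c_u = c$. In that case $u$ is unique, the vertex receives $a_u$, and we say that it is \emph{recolored by $u$}. Property (1) is now immediate.

If $v$ is active and not critical, then $[z_v > s_v] = [\hi(z_v) > g_v]$, so $v$ receives the color $p_v$. It follows that
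\begin{equation}\label{eq_request}
    \text{if $u$ is exceptional, then every $v$ close to $u$ receives the color $r_{uv}$.}
\end{equation}

We now verify (2). An edge whose ends both take colors from their lists is properly colored, so we consider the two other cases.

Suppose that one end $u$ is exceptional. If the other end is active, then it avoids $c_u$ by \eqref{eq_request}. If it is inactive, then $u$ is its only exceptional neighbor, so it either keeps a color different from $c_u$ or receives $a_u \neq c_u$.

Suppose instead that one end is recolored by $u$ and the other end $v$ is not exceptional. We must show that $v$ avoids $a_u$. If $v$ is active, then it is close to $u$ and receives $r_{uv}$. This differs from $a_u$, either by the choice of $r_{uv}$ or because $v$ is adjacent to $u$ and so $a_u \notin \Lambda(v)$. If $v$ is inactive and keeps its color, then it avoids $a_u$ by admissibility. Finally, if $v$ were recolored by some $u'$, then $u'$ would be within distance $3$ of $u$, so $u' = u$. Both ends of the edge would then have the list $\{c_u\}$, which is impossible.

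For (3), fix all coordinates other than $z_u$. This fixes $s_u$ and $f_u$. The color $c_u$ is used only at $z_u = s_u$. The expression \eqref{eq_color} changes along every edge of $C_\ell$ that avoids $s_u$. This includes the edge $\{\ell - 1, 0\}$, since $\ell - 1$ is even and the indicator changes there.

For (4), replace the uniform distribution of each $z_u$ by the uniform distribution on $\{0, \ldots, \ell - 2\}$. This costs at most $|V(K)|/\ell$ in total variation and makes all binary digits independent and uniform. Each $p_u$ is the sum of $\last(z_u)$ and a function of the high and middle digits, so the $p_u$ are independent and uniform. Each active vertex is critical with probability $2^{-\Delta}$. If none is critical, then every active $u$ receives $p_u$ and nothing is recolored. Thus (4) holds for large $\Delta$.
\end{proof}

\subsection{Construction of the expander}
A \emph{scaffold} consists of a weighted graph $K$ with rational weights, a finite set $\cX$ of variables, a \emph{scope} $D(u) \subset \cX$ for each vertex, and a set of \emph{active} vertices, each with its \emph{own variable} $o(u) \in D(u)$. The \emph{retention} of the scaffold is the maximum, over $x \in \cX$, of the spectral radius of the principal submatrix of $A_K$ on $\{u \mid x \in D(u)\}$.

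A \emph{rule} for the scaffold consists of an odd $\ell \geq 3$ and maps $\chi_u: \Z_\ell^{\cX} \to [q]$ with three properties. The map $\chi_u$ depends only on the coordinates in $D(u)$. Every $\chi(z)$ is a proper coloring of $K$. For active $u$, adding $1$ to $z_{o(u)}$ always changes $\chi_u(z)$.

\begin{lemma}\label{lem_scaffold}
Fix $\epsilon > 0$ and a scaffold with a rule. Let $\rho$ be its retention and let $\alpha$ be the total weight of its active vertices. There is a polynomial-time map from 3CNF formulas to regular graphs $G$ with a set $W \subset V(G)$ such that the following hold.
\begin{enumerate}
    \item We have $|W| \geq \alpha n$, and $\lambda_i(G) \leq \max\{\lambda_i(K), \rho\} + \epsilon$ for all $i \leq |V(K)|$.
    \item If the formula is satisfiable, then $G$ has a $q$-coloring whose profile is within $\epsilon$ in total variation of the expected profile of $\chi(z)$ for uniformly random $z$.
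    \item If it is unsatisfiable, then every independent set of $G$ has at most $\epsilon n$ vertices in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a rational $0 < \kappa \leq \epsilon/2$, and let $H$ be given by Proposition~\ref{prop_cycle} with $\delta = \kappa$ and the value of $\ell$ in the rule. We define a weighted graph $\Gamma$ on the pairs $(u, \sigma)$ with $u \in V(K)$ and $\sigma: D(u) \to V(H)$, using two symmetric measures.
\begin{itemize}
    \item To sample from $w_0$, choose a random edge $(u, v)$ of $K$ and a uniformly random $\sigma: \cX \to V(H)$. Output $(u, \sigma|_{D(u)})$ and $(v, \sigma|_{D(v)})$.
    \item The measure $w_1$ has total mass $\alpha$. Give each active $u$ the mass $w(u)$, choose $\sigma: D(u) \to V(H)$ uniformly, and obtain $\sigma'$ by moving $\sigma(o(u))$ to a random neighbor in $H$. Output $(u, \sigma)$ and $(u, \sigma')$.
\end{itemize}
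The weights of $\Gamma$ are $(w_0 + \kappa w_1)/(1 + \kappa\alpha)$. They are proportional to integers of polynomial size, and the row sum at $(u, \sigma)$ depends only on $u$. Thus Lemma~\ref{lem_regular} produces a regular graph $G$ in polynomial time. Let $W$ be the union of the clouds of the pairs $(u, \sigma)$ with $u$ active. Its density is $\alpha(1 + \kappa)/(1 + \kappa\alpha) \geq \alpha$.

We first compute the spectrum of $w_0$. Choose an orthonormal basis $\psi_0 = 1, \psi_1, \ldots$ of the functions on $V(H)$. For a multi-index $\beta = (\beta_x)_{x \in \cX}$, let $\psi_\beta(\sigma) = \prod_x \psi_{\beta_x}(\sigma(x))$. Every function on $V(\Gamma)$ can be written uniquely as
\[
    F(u, \sigma) = \sum_\beta F_\beta(u) \psi_\beta(\sigma),
\]
where $F_\beta$ is supported on $\{u \mid \supp \beta \subset D(u)\}$. Under $w_0$, the squared norm of $F$ is $\sum_\beta \langle F_\beta, F_\beta \rangle$, and its quadratic form is $\sum_\beta \langle F_\beta, A_K F_\beta \rangle$. So the walk is a direct sum of principal submatrices of $A_K$. The summand for $\beta = 0$ is $A_K$ itself, and every other summand has spectral radius at most $\rho$. Hence the $i$-th eigenvalue of $w_0$ is at most $\max\{\lambda_i(K), \rho\}$.

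Adding $\kappa w_1$ changes a Rayleigh quotient $S_0/N_0$ to $(S_0 + \kappa S_1)/(N_0 + \kappa N_1)$, where $|S_0| \leq N_0$ and $|S_1| \leq N_1 \leq N_0$. The change is at most $2\kappa$. The Courant--Fischer theorem and Lemma~\ref{lem_regular}~(2) now give (1).

Suppose that the formula is satisfiable, and let $\phi: H \to C_\ell$ be the homomorphism. Give $(u, \sigma)$ and its cloud the color $\chi_u(\phi \circ \sigma)$. The edges of $w_0$ are properly colored because every $\chi(z)$ is proper. The edges of $w_1$ are properly colored because they change only $z_{o(u)}$, and change it by $\pm 1$. Since $\phi \circ \sigma$ is uniformly random, the profile under $w_0$ is the expected profile of $\chi(z)$. The weights of $\Gamma$ are within $\kappa$ of $w_0$ in total variation, which gives (2).

Suppose that the formula is unsatisfiable. For active $u$, the pairs $(u, \sigma)$ have equal weights and induce disjoint copies of $H$. An independent set of $\Gamma$ therefore contains at most a $\kappa$ fraction of them. By Lemma~\ref{lem_regular}~(3), an independent set of $G$ has at most $2\kappa n$ vertices in $W$.
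\end{proof}

\subsection{Proof of Theorems~\ref{thm_four}, \ref{thm_three}, and \ref{thm_model}}
All three theorems follow from one statement. Given a weighted graph with admissible lists, its \emph{list profile} is the expected profile when the vertices choose independent uniform colors from their lists.

\begin{theorem}\label{thm_lists}
Let $T$ be a weighted graph with admissible lists, let $\alpha$ be the total weight of its active vertices, and let $\epsilon > 0$. There is a polynomial-time map from 3CNF formulas to regular graphs $G$ with a set $W \subset V(G)$ such that the following hold.
\begin{enumerate}
    \item We have $|W| \geq (\alpha - \epsilon) n$, and $\lambda_i(G) \leq \max\{\lambda_i(T), 0\} + \epsilon$ for all $i \leq |V(T)|$.
    \item If the formula is satisfiable, then $G$ has a $q$-coloring whose profile is within $\epsilon$ in total variation of the list profile of $T$.
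    \item If it is unsatisfiable, then every independent set of $G$ has at most $\epsilon n$ vertices in $W$.
\end{enumerate}
\end{theorem}
\begin{proof}
By continuity, we may assume that the weights of $T$ are rational. Let $\kappa = \epsilon/3$. Let $K_0$ be a $d$-regular graph from Lemma~\ref{lem_expander} with at least $d^8/\kappa$ vertices, and let $K$ be the tensor product of $K_0$ and $T$, so that $A_K = A_{K_0} \otimes A_T$. The spectrum of $K$ consists of that of $T$ and further eigenvalues in $[-\kappa, \kappa]$. Give each vertex of $K$ the list of its image in $T$. These lists are admissible and have the same list profile and active weight as before.

We make $K$ into a scaffold by taking $\cX = V(K)$, $o(u) = u$, and $D(u)$ the ball of radius $7$ around $u$. Lemma~\ref{lem_rule} with $\eta = \kappa$ provides a rule, whose expected profile is within $\kappa$ of the list profile.

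It remains to bound the retention. Each set $\{u \mid x \in D(u)\}$ lies in $S \times V(T)$, where $S$ is a ball of radius $7$ in $K_0$. The density of $S$ is at most $\kappa$, so any $f$ supported on $S$ satisfies
\[
    |\langle f, A_{K_0} f \rangle| \leq (\E f)^2 + \kappa \langle f, f \rangle \leq 2\kappa \langle f, f \rangle.
\]
Since $A_T$ has norm $1$, the retention is at most $2\kappa$. Now apply Lemma~\ref{lem_scaffold} with error $\kappa$.
\end{proof}

Apply Theorem~\ref{thm_lists} with an error $\epsilon' < \epsilon/(k + 1)$. In the unsatisfiable case, $k$ independent sets then cover fewer than $(1 - \alpha + \epsilon)n$ vertices. Thus, an algorithm that covers this many vertices of every graph satisfying (1) and (2) would decide satisfiability. It only remains to choose $T$.

\begin{proof}[Proof of Theorem~\ref{thm_four}]
Let $T$ be a single edge with lists $\{1, 2\}$ and $\{3, 4\}$. Then $\alpha = 1$ and $\lambda_2(T) = -1$.
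\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_three}]
For (1), let $T$ be a single edge with lists $\{1, 2\}$ and $\{3\}$. Then $\alpha = 1/2$ and $\lambda_2(T) = -1$. For (2), give this edge total weight $2/3$, and add a disjoint edge of total weight $1/3$ with lists $\{1\}$ and $\{2\}$. The lists are admissible, $\alpha = 1/3$, and $\lambda_3(T) = -1$. Each color has probability $1/3$ in the list profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_model}]
Call the sets $P(a)$ \emph{classes}. By reversibility, $M_{ab}/\pi_b = M_{ba}/\pi_a$, so this quantity depends only on the classes $P, P'$ of $a, b$. Denote it by $c(P, P')$. We have $c(P, P) = 0$ since $M$ has zero diagonal.

Inside each class $P$, we choose weights $\nu(\Lambda)$ on lists $\Lambda \subset P$ such that
\begin{equation}\label{eq_split}
    \sum_{\Lambda \ni a} \frac{\nu(\Lambda)}{|\Lambda|} = \pi_a \quad \text{for all } a \in P.
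\end{equation}
Suppose first that some $a \in P$ has $\pi_a > \pi(P)/2$. Then we take $\nu(\{a, b\}) = 2\pi_b$ for each $b \in P \setminus \{a\}$, and $\nu(\{a\}) = 2\pi_a - \pi(P)$. Otherwise, divide a circle of length $\pi(P)$ into half-open arcs of lengths $\pi_a$. Each point and its antipode lie in different arcs, and we let $\nu(\{a, b\})$ be the measure of the points for which these arcs are $a$ and $b$ in some order. In both cases, \eqref{eq_split} holds, and the lists of size two have total weight $\sum_{a \in P} \min\{\pi_a, \pi(P) - \pi_a\}$.

Let the vertices of $T$ be the lists of positive weight, and put
\[
    w(\Lambda, \Lambda') = \nu(\Lambda) \nu(\Lambda')\, c(P, P') \quad \text{for } \Lambda \subset P,\ \Lambda' \subset P'.
\]
Since $\sum_{P'} \pi(P') c(P, P') = 1$, the marginals are $\nu(\Lambda)$, and the active weight is $\alpha(M)$. Adjacent lists lie in different classes, and each class has at most one list of size one, so the lists are admissible. Both $A_T$ and $M$ have rows that depend only on the class, so the nonzero eigenvalues of each are those of the matrix $(\pi(P') c(P, P'))_{P, P'}$. Hence $\lambda_2(T) \leq 0$. By \eqref{eq_split}, the list profile is $(\pi_a M_{ab})_{a, b}$. As every $\pi_a$ is positive, any coloring whose profile is sufficiently near this one is $\epsilon$-close to $M$.
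\end{proof}

\subsection{Construction for Theorem~\ref{thm_gap}}
Here a scaffold on five vertices suffices. Like the edge gadget of \cite{zhu2024}, it connects two variables without constraining their values.

\begin{proof}[Proof of Theorem~\ref{thm_gap}]
Let $\ell = 3$ and identify the colors with $\Z_3$. Put $0' = 1$, $1' = 2$, and $2' = 1$, so that $x' \notin \{0, x\}$ for every $x$. Let $K$ be the path $u_0 u_1 u_2 u_3 u_4$ with equal edge weights. There are two variables $x, y$, and the rule colors the five vertices by
\[
    x, \qquad x + y', \qquad x + y, \qquad x' + y, \qquad y.
\]
Consecutive colors always differ. The variable $x$ lies in the scopes of $u_0, \ldots, u_3$, and $y$ lies in those of $u_1, \ldots, u_4$. All vertices are active, with own variable $x$ for the first three and $y$ for the last two.

We have $\lambda_2(K) = \cos(\pi/4)$. The principal submatrix of $A_K$ on $u_0, \ldots, u_3$ has the positive eigenvector $(\cos(j\pi/8))_{j = 0}^{3}$, with eigenvalue $\cos(\pi/8)$. By symmetry, the retention is $\cos(\pi/8) < 0.924$. The theorem follows from Lemma~\ref{lem_scaffold}, with $\alpha = 1$ and a sufficiently small error.
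\end{proof}

\section{The easy regime}\label{sec_easy}
In our construction, the fraction of vertices that borrow a color is small but does not tend to zero with $n$. We now show that very strong expansion forces it to vanish. The algorithm thresholds a bottom eigenvector, in the spirit of Alon and Kahale \cite{alon1997}. The following lemma is a quantitative form, for five colors, of the splitting of an expander into parts with disjoint palettes found in \cite{zhu2024, buhai2025}.

\begin{lemma}\label{lem_threshold}
Let $G$ be a $5$-colorable regular graph with $\lambda_2 \leq \lambda$, where $0 < \lambda \leq 0.01$. Let $f$ be an eigenvector for $\lambda_n$ with $\E f^2 = 1$. For some $t \in \{\pm 0.02, \pm 0.06, \pm 0.1\}$, one of the sets $\{f > t\}$ and $\{f < t\}$ has at least $0.01 n$ vertices and can be made bipartite by deleting at most $50000 \lambda n$ vertices.
\end{lemma}
\begin{proof}
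Hoffman's bound \cite{hoffman1970} gives $\lambda_n \leq -1/4$, and so $\E f = 0$. For each nonempty color class $V_i$, let $m_i$ be the mean of $f$ on $V_i$, and let $h_i = (f - m_i) \mathbf{1}_{V_i}$. Then $h_i \perp \mathbf{1}$, $\langle h_i, A_G h_i \rangle = 0$, and $\langle h_i, f \rangle = \|h_i\|^2$. Expanding $h_i$ in an eigenbasis that contains $f$, we obtain
\[
    \lambda \|h_i\|^2 = \langle h_i, (\lambda - A_G) h_i \rangle \geq (\lambda - \lambda_n) \langle h_i, f \rangle^2 \geq \frac{1}{4} \|h_i\|^4.
\]
Therefore $\sum_i \|h_i\|^2 \leq 20 \lambda$.

Next, we have
\[
    \frac{1}{4} \leq \langle |f|, A_G |f| \rangle \leq (\E |f|)^2 + \lambda.
\]
Thus the positive and negative parts of $f$ each have mean at least $0.24$. By Cauchy--Schwarz, the mean of the positive part is at most $0.1 + \Pr[f > 0.1]^{1/2}$, so $\Pr[f > 0.1] \geq 0.01$. Similarly, $\Pr[f < -0.1] \geq 0.01$. Hence all twelve sets in the statement are large enough.

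The six thresholds are $0.04$ apart, so one of them, say $t$, is at distance at least $0.02$ from every $m_i$. One side of $t$ contains the means of at most two classes. Let $S$ be the set of vertices at which $f$ lies strictly on that side. A vertex of $S$ in any other class $V_i$ has $|h_i| \geq 0.02$. There are at most $20 \lambda n/0.02^2 = 50000 \lambda n$ such vertices, and deleting them makes $S$ bipartite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_easy}]
Compute $f$. This can be done exactly in polynomial time, using algebraic numbers, since $A_G$ is rational. Run the algorithm of Lemma~\ref{lem_oct} on each of the twelve sets in Lemma~\ref{lem_threshold}, and return the largest side of any resulting bipartite graph. Take $\lambda = c/\sqrt{\log n}$. On the set provided by Lemma~\ref{lem_threshold}, the algorithm deletes $O(cn)$ vertices, which is at most $0.005 n$ if $c$ is small. At least $0.005 n$ vertices remain, so one side has size at least $n/400$.
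\end{proof}

\section{Hard graphs that map to an odd cycle}\label{sec_cycle}
We now prove Proposition~\ref{prop_cycle}. The construction and the plan of the analysis are those of \cite{openai2026}, with the distance threshold $1/8$ replaced by $1/(2\ell)$. The main difference in the analysis is that we attach two layers to each label instead of one. This lets Lemma~\ref{lem_spread} stand in for the alignment lemma of that paper.

\subsection{Construction for Proposition~\ref{prop_cycle}}
Assume that $\delta < 1$. With $J$ as in Lemma~\ref{lem_junta}, let
\[
    \epsilon = \frac{\delta}{7}, \quad L = 4\ell, \quad \gamma = \frac{\epsilon}{J(L, \epsilon)}, \quad d_0 = J(L, \gamma/6), \quad m = \left\lceil \frac{4L}{\gamma} \right\rceil, \quad \beta = \left\lceil \frac{2d_0}{\epsilon} \right\rceil^{-1}.
\]
A \emph{random level} is an element $k \in \{0, \ldots, m\}$ chosen with probability proportional to $\beta^k$. Choose $s$ so that $s$ independent random levels include $m$ with probability at least $1 - \epsilon$. Let $d = J(sL, \epsilon\gamma/2)$. Take $r$ and the random $s$-set $B \subset [r]$ from Lemma~\ref{lem_spread} with $\eta = \epsilon/(sd)$. Let $N$ be an even integer that is large enough for the three uses of Lemma~\ref{lem_junta} above. Finally, apply Lemma~\ref{lem_label_cover} to the formula with $\sigma = \epsilon/(d^2 (m + 1)^{2r})$.

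For $j \in [r]$, a \emph{question of layer $j$} is an element of $V^{j - 1} \times U^{r - j}$, and its label set is $R_j = \Sigma_V^{j - 1} \times \Sigma_U^{r - j}$. A \emph{chain} is a sequence of edges $e_c = u_c v_c$, for $c \in [r - 1]$. It determines the questions
\[
    Q_j = (v_1, \ldots, v_{j - 1}, u_j, \ldots, u_{r - 1}).
\]
For $i \leq j$, it also determines the map $\Pi_{ij}: R_i \to R_j$ that applies $\Pi_{e_c}$ in each position $c$ with $i \leq c < j$.

A \emph{point} is a pair $(Q, x)$, where $Q$ is a question of some layer $j$ and $x: R_j \to \frac{1}{mN}\Z/\Z$. Link any two points with the same question, using their sup distance on the circle $\R/\Z$ as the length. For every chain and all $i \leq j$, link $(Q_j, x)$ to $(Q_i, x \circ \Pi_{ij})$ with length zero. Let $\dist$ be the resulting shortest path distance, which may be infinite. The map $p = (Q, x) \mapsto \bar{p} = (Q, x + 1/2)$ is an involution that preserves $\dist$.

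Consider the following experiment, in which all choices are independent. Choose a uniformly random chain, the set $B = \{b_1 < \cdots < b_s\}$, random levels $t_1, \ldots, t_s$, and uniformly random functions $\xi_j: R_j \to \D_N$ for $j \in [r]$. Let $\tau \in \{0, \ldots, m\}^r$ have $\tau_{b_i} = t_i$ and vanish outside $B$. Output the point $(Q_1, x(\tau, \xi))$, where
\[
    x(\tau, \xi) = \sum_{j = 1}^{r} \frac{\tau_j}{m}\, \xi_j \circ \Pi_{1j} \pmod 1.
\]

We define a graph $H_0$. If some point has $\dist(p, \bar{p}) \leq 1/(2\ell)$, then $H_0$ is a clique on $\lceil 1/\delta \rceil$ vertices. Otherwise, the vertices of $H_0$ are the possible outputs of the experiment, repeated in proportion to their probabilities. Vertices at the points $p$ and $p'$ are adjacent if $\dist(p, \bar{p}') \leq 1/(2\ell)$. There are polynomially many points and chains, and all other choices have a fixed rational distribution. So $H_0$ can be constructed in polynomial time.

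\begin{lemma}\label{lem_complete}
If the formula is satisfiable, then $H_0$ has a homomorphism to $C_\ell$.
\end{lemma}
\begin{proof}
A labeling that satisfies every edge gives a label $a_Q$ to each question $Q$. The map $\Phi(Q, x) = x(a_Q) \in \R/\Z$ does not increase the length of any link, and $\Phi(\bar{p}) = \Phi(p) + 1/2$. Hence $\dist(p, \bar{p}) \geq 1/2$ for all $p$, and the clique case does not occur. Along an edge of $H_0$, the value $\ell\Phi$ changes by an element of $[(\ell - 1)/2, (\ell + 1)/2]$ modulo $\ell$. Thus $\lfloor \ell\Phi \rfloor$ changes by $(\ell \pm 1)/2$, and $2\lfloor \ell\Phi \rfloor$ changes by $\pm 1$ modulo $\ell$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_cycle}}
The main step is to bound the independent sets of $H_0$.

\begin{lemma}\label{lem_sound}
If the formula is unsatisfiable, then every independent set of $H_0$ has density at most $\delta$.
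\end{lemma}
\begin{proof}
We may assume that we are not in the clique case. Let $S$ be the set of points of a nonempty independent set, so that $\dist(p, \bar{p}') > 1/(2\ell)$ for all $p, p' \in S$. Define
\[
    f(p) = \max\{0, 1 - 2\ell \dist(p, S)\} - \max\{0, 1 - 2\ell \dist(\bar{p}, S)\}.
\]
This function is $L$-Lipschitz, takes values in $[-1, 1]$, equals $1$ on $S$, and satisfies $f(\bar{p}) = -f(p)$. It suffices to show that $\E|f| \leq 7\epsilon$ under the experiment.

\emph{Influences.} Fix a chain and a point $(Q_1, x)$. For $y: R_r \to \D_N$, let $h_x(y) = f(Q_1, x + y \circ \Pi_{1r})$. For $a \in R_r$, let $\Inf_a(x)$ be the expected absolute change of $h_x(y)$ when $y$ is uniformly random and $y(a)$ is resampled. We call $a$ \emph{marked} at $x$ if $\Inf_a(x) \geq \gamma$, and \emph{weakly marked} if $\Inf_a(x) \geq \gamma/2$. We need three facts.
\begin{enumerate}
    \item[(a)] If $a$ is marked at $x$ and $x'$ is within $1/m$ of $x$ in sup distance, then $a$ is weakly marked at $x'$. Indeed, the influence changes by at most $2L/m \leq \gamma/2$.
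    \item[(b)] At most $d_0$ labels are weakly marked at $x$. Indeed, if we apply Lemma~\ref{lem_junta} to $h_x$ with error $\gamma/6$, then every coordinate outside the resulting set has influence at most $\gamma/3$.
    \item[(c)] If no label is marked at $x$, then $\E_y|h_x(y)| \leq 2\epsilon$. Indeed, $h_x$ has mean zero, since $h_x(y + 1/2) = -h_x(y)$. Let $Y$ be the set given by Lemma~\ref{lem_junta} with error $\epsilon$. Resampling the coordinates of $Y$ one at a time gives $\E|\E_Y h_x| \leq \sum_{a \in Y} \Inf_a(x) \leq \epsilon$.
\end{enumerate}

\emph{Lists.} Fix a chain and a nonzero $\tau \in \{0, \ldots, m\}^r$ whose support $I$ has size at most $s$. Let $F_\tau(\xi) = f(Q_1, x(\tau, \xi))$. The links of length zero show that, with $i = \min I$,
\begin{equation}\label{eq_local}
    F_\tau(\xi) = f\Bigl(Q_i,\ \sum_{j \in I} \frac{\tau_j}{m}\, \xi_j \circ \Pi_{ij}\Bigr).
\end{equation}
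This is an $sL$-Lipschitz function whose coordinates are indexed by $\bigsqcup_{j \in I} R_j$. By Lemma~\ref{lem_junta}, some set $Y_\tau$ of at most $d$ of these coordinates satisfies $\E|F_\tau - \E_{Y_\tau} F_\tau| \leq \epsilon\gamma/2$. We take the first such set in a fixed order, so that $Y_\tau$ is determined by $\tau$ and the function $F_\tau$. Let $\cL_\tau \subset R_r$ be the image of $Y_\tau$ under the maps $\Pi_{jr}$, and put $\cL_0 = \emptyset$.

We call the chain \emph{separated} if $\cL_\tau \cap \cL_{\tau'} = \emptyset$ whenever $\max \supp \tau < \min \supp \tau'$. For $a \in R_r$, let
\[
    g(a) = \max\{\min \supp \tau \mid a \in \cL_\tau\},
\]
with $g(a) = 1$ if $a$ is in no list. This depends only on the chain. Let $O(a)$ consist of the largest element of $B$ that is at most $g(a)$ and the smallest element of $B$ that exceeds $g(a)$, when these exist.

We show that each of the following five events has probability at most $\epsilon$ under the experiment. Here marks are taken at $x(\tau, \xi)$.

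\emph{Event 1: no entry of $\tau$ equals $m$.} This is bounded by the choice of $s$.

\emph{Event 2: some entry of $\tau$ equals $m$, and some label outside $\cL_\tau$ is marked.} Fix the chain and $\tau$, with $\tau_j = m$. Obtain $\xi^y$ from $\xi$ by adding $y \circ \Pi_{jr}$ to $\xi_j$ modulo $1$. For each $y$, this preserves the distribution of $\xi$, and
\begin{equation}\label{eq_absorb}
    h_{x(\tau, \xi)}(y) = F_\tau(\xi^y).
\end{equation}
The value $(\E_{Y_\tau} F_\tau)(\xi^y)$ depends on $y$ only through its restriction to $\cL_\tau$. Thus every $a \notin \cL_\tau$ satisfies
\[
    \Inf_a(x(\tau, \xi)) \leq 2\, \E_y \bigl| (F_\tau - \E_{Y_\tau} F_\tau)(\xi^y) \bigr|.
\]
The right side does not depend on $a$, and its mean over $\xi$ is at most $\epsilon\gamma$. Markov's inequality gives the bound.

\emph{Event 3: the chain is not separated.} Fix $\tau, \tau'$ with $c = \max \supp \tau < \min \supp \tau'$, and fix all edges of the chain except $e_c$. By \eqref{eq_local}, the set $Y_\tau$ now depends only on $u_c$, and $Y_{\tau'}$ depends only on $v_c$. Reading position $c$ of their elements gives at most $d$ symbols of $\Sigma_U$ for each vertex of $U$, and at most $d$ symbols of $\Sigma_V$ for each vertex of $V$. If $\cL_\tau$ meets $\cL_{\tau'}$, then $\Pi_{e_c}$ maps a symbol of $u_c$ to a symbol of $v_c$. Labeling each vertex by a random one of its symbols, or arbitrarily if it has none, satisfies each such edge with probability at least $1/d^2$. So the two lists meet with probability at most $d^2\sigma$. Now take a union bound over at most $(m + 1)^{2r}$ pairs.

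\emph{Event 4: the chain is separated, and $\tau$ vanishes on $O(a)$ for some $a \in \cL_\tau$.} Fix a separated chain and levels $t_1, \ldots, t_s$ with nonempty support $P$. Then $\tau$ and $\cL_\tau$ are functions of $B_P$. By separation, every $a \in \cL_\tau$ satisfies $b_{\min P} \leq g(a) \leq b_{\max P}$. If $\tau$ vanishes on $O(a)$, it follows that $b_i \leq g(a) < b_{i + 1}$ for some $i < s$ with $i, i + 1 \notin P$. For such an $i$, the number of labels $a \in \cL_\tau$ with $b_i \leq g(a) < b_{i + 1}$ is
\[
    \psi(B_P, b_{i + 1}) - \psi(B_P, b_i), \quad \text{where } \psi(B_P, b) = |\{a \in \cL_\tau \mid g(a) < b\}| \in [0, d].
\]
The rank of $i$ in $P \cup \{i\}$ equals the rank of $i + 1$ in $P \cup \{i + 1\}$. By Lemma~\ref{lem_spread}, the pairs $(B_P, b_i)$ and $(B_P, b_{i + 1})$ are therefore within $\eta$ in total variation, and the expected difference is at most $d\eta$. Summing over $i$ gives the bound $sd\eta = \epsilon$.

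\emph{Event 5: some marked label $a$ has $\tau_j \geq 1$ for some $j \in O(a)$.} Fix the chain, $B$, and $\xi$. This fixes every $O(a)$. For a given $j \in B$, lowering a positive $\tau_j$ by one is injective, divides the probability of $\tau$ by $\beta$, and moves $x(\tau, \xi)$ by at most $1/m$. By (a) and (b), the event has probability at most
\[
    \sum_{a \in R_r} \sum_{j \in O(a)} \beta \Pr[a \text{ is weakly marked}] \leq 2\beta d_0 \leq \epsilon.
\]

If none of the five events occurs, then some entry of $\tau$ equals $m$ and no label is marked. Moreover, whenever some entry of $\tau$ equals $m$, equation \eqref{eq_absorb} gives $\E_\xi |F_\tau(\xi)| = \E_\xi \E_y |h_{x(\tau, \xi)}(y)|$. By (c), we conclude that $\E|f| \leq 5\epsilon + 2\epsilon = \delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_cycle}]
Let $n_0 = |V(H_0)|$. The graph $H$ has vertex set $V(H_0) \times \Z_{2\ell} \times \Z_{n_0}$, with a copy of $H_0$ for each value of the last two coordinates. For even $i$ and $0 \leq k < n_0 - \deg(v)$, we also join $(v, i, j)$ to $(v, i + 1, j + k)$. Then $H$ is $n_0$-regular. Its vertices are partitioned into copies of $H_0$, so Lemma~\ref{lem_sound} gives (2). If $\phi_0$ is the homomorphism of Lemma~\ref{lem_complete}, then $\phi(v, i, j) = \phi_0(v) + i \bmod \ell$ is a homomorphism that takes every value equally often. This gives (1).
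\end{proof}

\section{Conclusion and future directions}\label{sec_future}
When $\lambda_2$ is a small constant, exact colorability gives an algorithm no advantage over almost colorability in any of the models of \cite{buhai2025}. In particular, three is the largest number of colors for which a constant bound on $\lambda_2$ makes it easy to find a linear-size independent set, unless $\mathrm{P} = \mathrm{NP}$.

For three colors, the algorithm of Hsieh \cite{hsieh2025} finds such a set for every fixed bound $\lambda_2 \leq \lambda < 1/200$, while Theorem~\ref{thm_gap} gives hardness at $0.93$. We have not tried to optimize the scaffold.

\begin{question}
What is the supremum of the values $\lambda$ for which a linear-size independent set can be found in polynomial time in $3$-colorable regular graphs with $\lambda_2 \leq \lambda$?
\end{question}

For four and five colors, Theorems~\ref{thm_four} and \ref{thm_easy} place the transition between a constant and $c/\sqrt{\log n}$.

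\begin{question}
How fast must $\lambda_2$ tend to zero for the problem to become easy on $4$-colorable regular graphs?
\end{question}

Finally, Theorem~\ref{thm_lists} applies to graphs with any bounded number of large eigenvalues, but we know it to be tight in general only when there is one such eigenvalue. The first open case is the following.

\begin{question}
Is the constant $2/3$ in Theorem~\ref{thm_three}~(2) optimal?
\end{question}

\end{document}
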